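\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\De}{D^{\mathrm e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\EV}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\cum}{\mathbf{cum}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\title{Passive inverse scattering for the Helmholtz equation:\\
fourth-order correlations determine the scattering matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

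\begin{document}
\maketitle

\begin{abstract}
A basic question in passive imaging is when recorded noise contains the same information as an active scattering experiment. We study it for the Helmholtz equation in $\R^d$ $(d=2,3)$ at one frequency, with both the scatterer and the random source unknown. For lossless obstacles and media we prove that the scattering matrix is the unique maximizer of an explicit functional of the fourth-order correlations of the field. The source may surround the scatterer or be buried in it, and neither equipartition nor genericity is assumed. It may be any non-Gaussian L\'evy white noise, or Gaussian noise whose strength fluctuates independently at two sites. For non-Gaussian white noise which is not entirely buried, uniqueness extends to absorbing scatterers. For steady Gaussian noise the corresponding statement is false, even for sound-soft balls. Finally, we construct an estimator of the scattering matrix whose error decays like a power of the number of samples.
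\end{abstract}

\noindent\textbf{Key words.} passive imaging, inverse scattering, fourth-order correlations, Green's function retrieval, time reversal, uniqueness, factorization method

\section{Introduction}
In seismology, helioseismology and acoustics, ambient noise often replaces controlled sources. The usual justification is that correlations of the noise reproduce the Green's function of the medium. This requires equipartitioned sources, whereas real sources are localized, unevenly distributed and unknown. They are also seldom steady. We show that this last feature allows an exact retrieval of the active scattering data without knowledge of the sources.

Let $\kappa>0$ be the wave number. Let $D\subset\R^d$ $(d=2,3)$ be a bounded Lipschitz open set, possibly empty, with connected exterior $\De=\R^d\setminus\ol D$ and outer normal $\nu$. The field $u$ generated by a source $g$ satisfies
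\begin{equation}\label{eq:pde}
\begin{cases}
-\nabla\cdot(A\nabla u)-\kappa^2nu=g&\text{in }\De,\\
u=0\ \text{ on }\Gamma,\qquad \nu\cdot A\nabla u+\lambda u=0&\text{on }\partial D\setminus\Gamma,\\
r^{\frac{d-1}{2}}(\partial_ru-i\kappa u)\to0&\text{as }r=|x|\to\infty .
\end{cases}
\end{equation}
Here $\Gamma\subset\partial D$ is closed, and $n,\lambda$ are bounded with nonnegative imaginary parts. The matrix $A$ is real, symmetric and uniformly positive definite. It is Lipschitz continuous except for jumps across finitely many disjoint closed Lipschitz interfaces. The set
\[
K:=\ol D\cup\supp(A-I)\cup\supp(n-1)
\]
is assumed compact. We call $(D,\Gamma,\lambda,A,n)$ a \emph{scatterer}, and we call it \emph{lossless} if $n$ and $\lambda$ are real. This covers Dirichlet, Neumann, Robin and transmission problems as well as anisotropic media.

The source is a centered random process with finite fourth moments on a bounded open set $\Omega$ with $\ol\Omega\subset\De$. The set $\Omega$ may enclose or overlap $K$. The field is recorded on a set $M$. This is either a closed Lipschitz curve or surface enclosing $K\cup\ol\Omega$, or any nonempty open set outside a ball containing $K\cup\ol\Omega$. For centered complex random variables we write
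\begin{equation}\label{eq:cum}
\begin{aligned}
\cum(X_1,X_2;X_3,X_4):={}&\EV[X_1X_2\ol{X_3X_4}]-\EV[X_1X_2]\EV[\ol{X_3X_4}]\\
&-\EV[X_1\ol{X_3}]\EV[X_2\ol{X_4}]-\EV[X_1\ol{X_4}]\EV[X_2\ol{X_3}].
\end{aligned}
\end{equation}

\begin{problem}\label{problem}
Given the fourth-order correlations
\[
c_4(x_1,x_2;x_3,x_4):=\cum\big(u(x_1),u(x_2);u(x_3),u(x_4)\big),\qquad x_1,\dots,x_4\in M,
\]
find the far-field operator $F$ of the scatterer, or equivalently its scattering matrix $S$.
\end{problem}

The function $c_4$ is estimated from the same samples as the covariance. Our hypotheses on the source concern the quantity
\[
k(\varphi,\psi):=\cum\big(g(\varphi),g(\varphi);g(\psi),g(\psi)\big)\qquad\text{for \emph{real-valued} }\varphi,\psi\in C(\ol\Omega),
\]
where $g(\varphi)$ stands for $\int g\varphi\dd x$.
\begin{itemize}
\item[(P)] \emph{Positivity.} $k(\varphi,\psi)\ge0$ for all $\varphi,\psi$.
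\item[(N)] \emph{Nondegeneracy.} There are nonzero $p_1,p_2\ge0$ in $L^\infty(\Omega)$, supported in disjoint closed balls contained in $\De$, such that $k(\varphi,\psi)=0$ implies $\int p_1\varphi\psi\dd x=\int p_2\varphi\psi\dd x=0$.
\end{itemize}
Neither $\Omega$ nor $p_1,p_2$ need to be known. Both conditions hold for every non-Gaussian L\'evy white noise (Example~\ref{ex:white}). They also hold for Gaussian noise whose strength fluctuates from sample to sample at two independent sites, however small and weak these are (Example~\ref{ex:gauss}). An arbitrary independent Gaussian background may be added.

Let $H=L^2(\Sph)$, with inner product linear in the first argument, and let $(J_0f)(\theta):=\ol{f(-\theta)}$ denote time reversal. The candidates for the scattering matrix are the unitary reciprocal operators
\[
\mathcal S:=\{T:H\to H\ \text{unitary}:\ T-I\text{ is compact},\ J_0TJ_0=T^*\}.
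\]
With the random far-field pattern $u^\infty$ of $u$ and an independent copy $\tilde u^\infty$, define
\begin{equation}\label{eq:Lambda}
\Lambda(T):=\Var\langle u^\infty,TJ_0u^\infty\rangle-2\EV\big|\langle\tilde u^\infty,TJ_0u^\infty\rangle\big|^2,\qquad T\in\mathcal S .
\end{equation}
In words, the recorded wave is time-reversed, sent through the candidate $T$, and compared with the recording. Our main result is the following variational principle.

\begin{thm}\label{thm:main}
The functional $\Lambda$ is determined by $c_4$. If the scatterer is lossless and the source satisfies \textup{(P)}, then
\[
\Lambda(S)=\max_{T\in\mathcal S}\Lambda(T).
\]
If the source also satisfies \textup{(N)}, then $S$ is the only maximizer.

In particular, suppose that two lossless scatterers, excited by possibly different sources satisfying \textup{(P)}, produce the same $c_4$. If one of the sources satisfies \textup{(N)}, then $F_1=F_2$.
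\end{thm}

A different argument treats absorption and identifies the source strength.

\begin{thm}\label{thm:abs}
Consider two scatterers, not necessarily lossless, with sources $g_1,g_2$. Let $U$ be the unbounded component of $\R^d\setminus(K_1\cup K_2)$.
\begin{itemize}
\item[(a)] Let $g_1,g_2$ be L\'evy white noises, and suppose that the restriction of $g_1$ to $U$ is not Gaussian. If the functions $c_4$ coincide, then $F_1=F_2$.
\item[(b)] Let $g_1,g_2$ be spatially uncorrelated with bounded strengths $q_1,q_2$. If $F_1=F_2$ and the covariances of the fields coincide on $M$, then $q_1=q_2$ a.e.\ in $U$.
\end{itemize}
\end{thm}

The operator $F$ determines the Green's function outside the scatterer, so these are exact results on Green's function retrieval. Moreover, uniqueness theorems for active data at a fixed frequency carry over to passive data. For example, $F$ determines a $C^2$ obstacle in a homogeneous background together with its Dirichlet, Neumann or impedance condition \cite{CK,KK}. It determines a smooth homogeneous penetrable obstacle \cite{Isakov,KK}. If $D=\emptyset$ and $A=I$, it determines $n$; see \cite{Nachman,Novikov} for $d=3$ and \cite{BIY,Bukhgeim} for $d=2$.

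The classical theory of Green's function retrieval is presented in \cite{GP}. Under equipartition the covariance is the imaginary part of the Green's function, and uniqueness for such data is studied in \cite{AHN,NovikovH}. In the time domain, \cite{HLOS} recovers a Riemannian manifold from white noise acting in the observation set. M\"uller and Hohage \cite{MH} recover a potential from covariances on two surfaces. They allow unknown interior sources, but need a known nondegenerate exterior source. Sampling methods for sound-soft obstacles with random illumination from all sides are developed in \cite{GHM,ZZ}.

Our starting point is the work of Hohage and Liu \cite{HL}, who identify a sound-soft obstacle and an unknown Gaussian source from the covariance by Schiffer's argument. They ask about other boundary conditions, other geometrical setups, and the applicability of the factorization method. We answer these three questions for fluctuating or non-Gaussian noise and fourth-order data. Some departure from their model is necessary for a result in arbitrary geometry: with steady Gaussian sources, two different balls can produce fields with the same law (Proposition~\ref{prop:counter}).

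The idea that non-Gaussianity or nonstationarity removes the ambiguities of second-order statistics comes from independent component analysis \cite{Comon,PC}. Such techniques are used in \cite{BP,MNPT} to separate the Green's vectors of finitely many points in a complex medium. Iterated correlations are used in seismology to improve approximate Green's function retrieval \cite{Stehly}. What is new here, to our knowledge, is the exact determination of the full scattering matrix from such statistics. The sources are never separated. Instead, $S$ is identified as the hidden time-reversal symmetry of the noise.

Section~\ref{sec:forward} describes the forward problem, and Section~\ref{sec:unique} contains the proofs of both theorems and the counterexample. In Section~\ref{sec:inv} we turn Theorem~\ref{thm:main} into a H\"older stable inversion method. Conclusions and an appendix on multipoles follow.

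\section{The forward problem}\label{sec:forward}
\subsection{The deterministic scattering problem}
We will use the following unique continuation property.
\begin{itemize}
\item[(U)] A solution of $\nabla\cdot(A\nabla w)+\kappa^2nw=0$ in a connected open subset of $\De$ which vanishes on a set of positive measure vanishes identically.
\end{itemize}
Where $A$ is Lipschitz, such a solution has a zero of infinite order \cite{FG}, and strong unique continuation applies \cite[Thm.~17.2.6]{Hormander}. If $w$ vanishes on one side of an interface, it locally solves the equation with a Lipschitz extension of $A$ from the other side. Hence the vanishing crosses interfaces.

By (U), Rellich's lemma and the Fredholm alternative, \eqref{eq:pde} is well posed (cf.\ \cite{CK}). Solutions with bounded sources are continuous in $\De$. Let $G(x,z)=G(z,x)$ be the Green's function, and let $u^{\rm t}(\cdot,\theta)$ be the total field for the incident wave $e^{i\kappa\theta\cdot x}$. The mixed reciprocity relation reads
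\begin{equation}\label{eq:mixed}
G(x,z)=\gamma_d\,\frac{e^{i\kappa|x|}}{|x|^{(d-1)/2}}\Big(u^{\rm t}(z,-\hat x)+O(|x|^{-1})\Big),\qquad \hat x=x/|x|,
\end{equation}
locally uniformly in $z\in\De$, with a constant $\gamma_d\ne0$. For $f\in H$ put
\[
v_f(x):=\int_{\Sph}e^{i\kappa\theta\cdot x}f(\theta)\dd s(\theta),\qquad
u_f(x):=\int_{\Sph}u^{\rm t}(x,\theta)f(\theta)\dd s(\theta).
\]
The map $f\mapsto u_f$ is injective, since an entire radiating solution vanishes. The compact operator $F$ and the scattering matrix $S$ are defined by
\[
(u_f-v_f)(r\hat x)=\frac{e^{i\kappa r}}{r^{(d-1)/2}}\big((Ff)(\hat x)+O(r^{-1})\big),\qquad S:=I+\beta^{-1}F,
\]
where $\beta:=(2\pi/\kappa)^{(d-1)/2}e^{-i\pi(d-1)/4}$.

Write $\|\cdot\|_L$ for the supremum norm on a set $L$. If $V$ is a compact neighborhood of $K$ and $L\subset\De$ is compact, then
\begin{equation}\label{eq:scatt}
\|u_f-v_f\|_L+\|Ff\|\le C\|v_f\|_V .
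\end{equation}
Indeed, take a cut-off function $\chi$ which equals $1$ near $K$ and is supported in the interior of $V$. Then $u_f-(1-\chi)v_f$ solves \eqref{eq:pde} with a source supported in $\supp\nabla\chi$ and bounded by $C\|v_f\|_V$.

Let $\Pi_l$, $\Pi_{\le l}$, $\Pi_{\ge l}$ be the orthogonal projections onto spherical harmonics of the indicated degrees. If $f\in\ran\Pi_{\ge l}$, Taylor's formula for the exponential gives $|v_f(x)|\le C\|f\|(\kappa|x|)^l/l!$. Hence there is $R>0$ such that
\begin{equation}\label{eq:decay}
\|u_f\|_{\ol\Omega}+\|(S-I)f\|\le(R/l)^l\|f\|\qquad\text{for } f\in\ran\Pi_{\ge l},\ l\ge1 .
\end{equation}

A \emph{conjugation} on $H$ is an antilinear isometry $J$ with $J^2=I$. It satisfies $\langle Jf,h\rangle=\langle Jh,f\rangle$. An operator $T$ with $T-I$ compact belongs to $\mathcal S$ if and only if $J_T:=J_0T$ is a conjugation. The next lemma is classical.

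\begin{lem}\label{lem:J}
For a lossless scatterer, $S\in\mathcal S$ and $\ol{u_f}=u_{J_Sf}$ for all $f\in H$.
\end{lem}

\begin{proof}
By continuity we may assume that $f$ is smooth. Stationary phase gives
\[
r^{\frac{d-1}2}u_f(r\hat x)=\beta e^{i\kappa r}(Sf)(\hat x)+\ol\beta e^{-i\kappa r}f(-\hat x)+O(r^{-1}),
\]
and this expansion may be differentiated in $r$. Thus $\ol{u_f}$ and $u_{J_Sf}$ have the same incoming part. Since the coefficients are real, their difference solves \eqref{eq:pde} with $g=0$ and so vanishes. Conjugating twice yields $J_S^2=I$. Green's formula gives $\operatorname{Im}\int_{|x|=r}\ol{u_f}\partial_ru_f\dd s=0$ for large $r$, and letting $r\to\infty$ we get $\|Sf\|=\|f\|$.
\end{proof}

\subsection{The random source process}
A \emph{source} is a linear map $\varphi\mapsto g(\varphi)$ from $C(\ol\Omega)$ to centered complex random variables such that $\EV|g(\varphi)|^4\le C\|\varphi\|_{\ol\Omega}^4$. The field outside $K\cup\ol\Omega$ is $u(x):=g(G(x,\cdot))$. The source is \emph{spatially uncorrelated} with strength $q$ if $\EV[g(\varphi)\ol{g(\psi)}]=\int q\varphi\ol\psi\dd x$. Densities on $\Omega$ are always extended by zero.

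Put $X(f):=g(u_f)$. Fix an orthonormal basis $(Y_\alpha)$ of spherical harmonics and let $X_\alpha:=X(Y_\alpha)$. By \eqref{eq:decay}, the norms $(\EV|X_\alpha|^4)^{1/4}$ are summable. By \eqref{eq:mixed}, the far-field pattern of $u$, with the irrelevant factor $\gamma_d$ omitted, is $u^\infty=\sum_\alpha X_\alpha J_0Y_\alpha$. Thus
\begin{equation}\label{eq:X}
\EV\|u^\infty\|^4<\infty,\qquad X(f)=\langle f,J_0u^\infty\rangle .
\end{equation}

Outside $K\cup\ol\Omega$, the function $c_4$ is a radiating solution of the Helmholtz equation in $x_1$ and $x_2$, and so is $\ol{c_4}$ in $x_3$ and $x_4$. Such a solution is determined near infinity by its values on $M$, either by uniqueness for the exterior Dirichlet problem or by analyticity. Applying this and \eqref{eq:mixed} in one variable at a time, we see that the data of Problem~\ref{problem} determine the form
\[
\mathcal K(f_1,f_2;f_3,f_4):=\cum\big(X(f_1),X(f_2);X(f_3),X(f_4)\big).
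\]
In the same way, the covariance of $u$ on $M$ determines $\EV[X(f)\ol{X(h)}]$. The converse holds by Rellich's lemma.

Let $T\in\mathcal S$, and let $\tilde X$ correspond to $\tilde u^\infty$. For any orthonormal basis $(e_i)$ of $H$, \eqref{eq:X} gives
\begin{equation}\label{eq:expand}
\langle\tilde u^\infty,TJ_0u^\infty\rangle=\langle J_TJ_0u^\infty,J_0\tilde u^\infty\rangle
=\sum_i\sum_j\langle J_Te_i,e_j\rangle X(e_i)\tilde X(e_j),
\end{equation}
and the same holds without tildes. Take the basis $(Y_\alpha)$ and put $t_{\alpha\beta}:=\langle J_TY_\alpha,Y_\beta\rangle$. Since $t_{\alpha\beta}=t_{\beta\alpha}$ and $|t_{\alpha\beta}|\le1$, comparison of \eqref{eq:cum} and \eqref{eq:Lambda} yields the absolutely convergent series
\begin{equation}\label{eq:LambdaK}
\Lambda(T)=\sum_{\alpha,\beta,\alpha',\beta'}t_{\alpha\beta}\,\ol{t_{\alpha'\beta'}}\;\mathcal K(Y_\alpha,Y_\beta;Y_{\alpha'},Y_{\beta'}).
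\end{equation}
This proves the first assertion of Theorem~\ref{thm:main}.

\begin{example}[L\'evy white noise]\label{ex:white}
The standard model for a source with independent values on disjoint sets \cite{RR} is
\[
\log\EV e^{i\operatorname{Re}g(\varphi)}=\int_\Omega\Big(-\tfrac14q_0|\varphi|^2+\int_{\mathbb C\setminus\{0\}}\big(e^{i\operatorname{Re}(w\varphi)}-1-i\operatorname{Re}(w\varphi)\big)\,\sigma(z,\mathrm dw)\Big)\dd z ,
\]
with $q_0\ge0$ and L\'evy measures $\sigma(z,\cdot)$. We require that the strength $q:=q_0+\int|w|^2\sigma(\cdot,\mathrm dw)$ and the function $\mu:=\int|w|^4\sigma(\cdot,\mathrm dw)$ are bounded. The noise is Gaussian on an open set if and only if $\mu=0$ a.e.\ there. Differentiating four times gives
\begin{equation}\label{eq:white}
\cum\big(g(\varphi_1),g(\varphi_2);g(\varphi_3),g(\varphi_4)\big)=\int\mu\,\varphi_1\varphi_2\ol{\varphi_3\varphi_4}\dd x .
\end{equation}
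Hence $k(\varphi,\psi)=\int\mu\varphi^2\psi^2\dd x$, and (P) holds. If $\mu\neq0$, then (N) holds with $p_1,p_2$ the restrictions of $\mu$ to two suitable small balls.
\end{example}

\begin{example}[Gaussian noise of fluctuating strength]\label{ex:gauss}
Let $Q$ be a random positive semidefinite operator on $L^2(\Omega)$ which maps real functions to real functions, with $\EV\|Q\|^2<\infty$. Given $Q$, let $g$ be a centered proper complex Gaussian process with covariance operator $Q$. Deterministic $Q$ gives a steady Gaussian source as in \cite{HL}. By Isserlis' formula,
\[
k(\varphi,\psi)=2\EV\big[\langle Q\varphi,\psi\rangle^2\big]-2\big(\EV\langle Q\varphi,\psi\rangle\big)^2=2\Var\langle Q\varphi,\psi\rangle ,
\]
so (P) always holds. Let $M_p$ denote multiplication by $p$. Then (N) holds if $Q=Q_0+\xi_1M_{p_1}+\xi_2M_{p_2}$, where $Q_0,\xi_1,\xi_2$ are independent and $\xi_1,\xi_2\ge0$ are not constant. It also holds if $Q=M_q$ for a random function $q$ whose covariance operator is injective on $L^2(\Omega)$.
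\end{example}

Cumulants of independent summands add up, and those of Gaussian variables vanish. Therefore independent Gaussian sources or Gaussian measurement errors, of any covariance, do not change $c_4$.

\section{Uniqueness results}\label{sec:unique}
\subsection{Identification of a lossless scatterer}
The proof of Theorem~\ref{thm:main} rests on an exact formula for $\Lambda(S)-\Lambda(T)$.

\begin{prop}\label{prop:gap}
Let the scatterer be lossless, assume \textup{(P)}, and let $T\in\mathcal S$. Then $W:=T^*S$ has an orthonormal basis of eigenvectors $e_i$, with eigenvalues $w_i$, such that all the fields $a_i:=u_{e_i}$ are real-valued. Moreover,
\begin{equation}\label{eq:gap}
\Lambda(S)-\Lambda(T)=\frac12\sum_{i,j}|w_i-w_j|^2\,k(a_i,a_j).
\end{equation}
\end{prop}

\begin{proof}
The operator $W$ is unitary and $W-I$ is compact, so $H$ is the orthogonal sum of the eigenspaces of $W$. We have $W=J_0TJ_0S=J_TJ_S$, and hence $WJ_S=J_T=J_SW^{-1}$. If $Wf=wf$, then
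\[
WJ_Sf=J_S(\ol wf)=wJ_Sf .
\]
Thus $J_S$ restricts to a conjugation on each eigenspace. Its fixed vectors there form a real Hilbert space whose complexification is the eigenspace. So we can choose the eigenbasis with $J_Se_i=e_i$. By Lemma~\ref{lem:J}, each $a_i$ is real.

Now $J_Te_i=WJ_Se_i=w_ie_i$, so the right-hand side of \eqref{eq:expand} equals $\sum_iw_iX(e_i)\tilde X(e_i)$, with $X(e_i)=g(a_i)$. Inserting this into \eqref{eq:Lambda}, and arguing in the same way for $S$, we find
\[
\Lambda(T)=\sum_{i,j}w_i\ol{w_j}\,k(a_i,a_j),\qquad\Lambda(S)=\sum_{i,j}k(a_i,a_j).
\]
Both series converge absolutely because $\EV\|u^\infty\|^4<\infty$. The matrix $k(a_i,a_j)$ is Hermitian, and it is real by (P), so it is symmetric. Since $1-\operatorname{Re}(w_i\ol{w_j})=\frac12|w_i-w_j|^2$, we obtain \eqref{eq:gap}.
\end{proof}

For $p_1,p_2$ as in (N), define operators $\mathcal C_1,\mathcal C_2$ on $H$ by $\langle\mathcal C_mf,h\rangle:=\int p_mu_f\ol{u_h}\dd x$.

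\begin{lem}\label{lem:irred}
No finite-dimensional subspace $\mathcal N\neq\{0\}$ of $H$ is invariant under both $\mathcal C_1$ and $\mathcal C_2$.
\end{lem}

\begin{proof}
If $\langle\mathcal C_mf,f\rangle=0$, then $u_f$ vanishes on a set of positive measure, and $f=0$ by (U). So both operators would map $\mathcal N$ bijectively onto itself. We could then find nonzero $f_1,f_2\in\mathcal N$ with $\mathcal C_1f_1=\mathcal C_2f_2$. This means that
\[
\psi:=p_1\ol{u_{f_1}}-p_2\ol{u_{f_2}}\qquad\text{satisfies}\qquad\int\psi u_h\dd x=0\quad\text{for all }h\in H .
\]
By \eqref{eq:mixed}, the solution $w$ of \eqref{eq:pde} with source $\psi$ has zero far field. Let $B_1,B_2$ be the closed balls in (N). The set $\De\setminus(B_1\cup B_2)$ is connected, so $w$ vanishes there by Rellich's lemma and (U). Hence $w_1:=1_{B_1}w$ is a compactly supported $H^1$ solution with source $p_1\ol{u_{f_1}}$. Testing its equation with $u_{f_1}$, and the equation of $u_{f_1}$ with $w_1$, gives
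\[
\langle\mathcal C_1f_1,f_1\rangle=\int\big(A\nabla w_1\cdot\nabla u_{f_1}-\kappa^2nw_1u_{f_1}\big)\dd x=0 .
\]
Thus $f_1=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:gap} and (P), $S$ maximizes $\Lambda$. Assume (N), and suppose that $T\ne S$ is another maximizer. Then $W=T^*S$ has an eigenvalue different from $1$. Its eigenspace $\mathcal N$ is finite-dimensional, as $W-I$ is compact.

All terms in \eqref{eq:gap} vanish, so $k(a_i,a_j)=0$ whenever $e_i\in\mathcal N$ and $e_j\notin\mathcal N$. For such indices (N) gives
\[
\langle\mathcal C_me_i,e_j\rangle=\int p_ma_ia_j\dd x=0,\qquad m=1,2.
\]
Hence $\mathcal N$ is invariant under $\mathcal C_1$ and $\mathcal C_2$, contradicting Lemma~\ref{lem:irred}.

Finally, two configurations with the same $c_4$ have the same $\Lambda$ by \eqref{eq:LambdaK}. Both $S_1$ and $S_2$ maximize it, and the maximizer is unique if one source satisfies (N).
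\end{proof}

\begin{remark}
Suppose that $Q$ in Example~\ref{ex:gauss} varies so slowly that the operators $\mathcal C_Q$ given by $\langle\mathcal C_Qf,h\rangle=\langle Qu_f,u_h\rangle$ can be measured one by one. Then second-order data suffice. By Lemma~\ref{lem:J}, $T=S$ solves the linear equations $T\mathcal C_Q=(J_0\mathcal C_QJ_0)T$. For any other solution $T\in\mathcal S$, the operator $W=J_TJ_S$ commutes with all $\mathcal C_Q$. If the span of the observed $Q$ contains $M_{p_1}$ and $M_{p_2}$, Lemma~\ref{lem:irred} forces $T=S$.
\end{remark}

\subsection{Identification of an absorbing scatterer and the source strength}
With absorption there is no time-reversal symmetry. We instead use two of the four arguments of $\mathcal K$ to localize near an outermost point of the source, and the other two to read off the total field there. The following lemma is in the spirit of local results for the linearized Calder\'on problem \cite{BLU,DKSU}, to which Theorem~\ref{thm:abs}(b) is closely related. We give a direct proof.

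\begin{lem}\label{lem:local}
Let $K\subset Z\subset\R^d$ be compact sets such that $U:=\R^d\setminus K$ is connected and meets $Z$. Then there are a compact neighborhood $V$ of $K$ and an open ball $B\subset U$ meeting $Z$ with the following property. If $m\in L^1(\R^d)$ vanishes outside $Z$ and, for some constant $C$,
\begin{equation}\label{eq:local}
\Big|\int m\,v_h\ol{v_{h'}}\dd x\Big|\le C\big(\|v_h\|_V\|v_{h'}\|_{Z\cup V}+\|v_h\|_{Z\cup V}\|v_{h'}\|_V\big)\qquad\text{for all }h,h'\in H,
\end{equation}
then $m=0$ a.e.\ in $B$.
\end{lem}

\begin{proof}
\emph{Step 1: geometry.} The unbounded component $O$ of $\R^d\setminus Z$ is a proper open subset of $U$. So it has a boundary point in $U$, and this point belongs to $Z$. Choose $y\in O$ so close to it that $r_0:=\dist(y,Z)<\dist(y,K)$, and take $y$ as the origin. Fix $\rho$ and $r_1$ with
\[
r_0<\rho<\dist(y,K),\qquad r_0<r_1<\sqrt{r_0\rho},
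\]
and let $B:=\{|x|<r_1\}$. Choose $V$ so thin that it avoids $\{|x|<\rho\}$ and a path in $O$ from $y$ to infinity.

\emph{Step 2: multipoles.} Write $x=r\omega$ with $\omega\in\Sph$, and consider the radiating multipoles $\eta_l(r)Y(\omega)$ of Appendix~\ref{app}, where $Y\in\ran\Pi_l$. They are uniform limits on $Z\cup V$ of functions $v_h$. Indeed, if a measure on $Z\cup V$ annihilates all $v_h$, then its free outgoing potential has zero far field and hence vanishes near $y$. By the addition theorem the measure annihilates the multipoles, and the Hahn--Banach theorem applies. So \eqref{eq:local} holds for multipoles as well.

By Lemma~\ref{lem:hankel}, $|\eta_l|\le Cr_0^{-l}$ on $Z\cup V$ and $|\eta_l|\le C\rho^{-l}$ on $V$. Fix a spherical harmonic $Y$ of degree $L$. Decomposing it by Lemma~\ref{lem:product} and applying \eqref{eq:local} to each term, we obtain
\begin{equation}\label{eq:moments}
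\Big|\int m\,Y(\omega)\,\eta_{l+L}(r)\ol{\eta_l(r)}\dd x\Big|\le Cl^2(r_0\rho)^{-l}\le C'r_1^{-2l},\qquad l\ge1 .
\end{equation}

\emph{Step 3: moments.} Put $m_l:=\int m\,Y(\omega)\,r^{4-2d-L-2l}\dd x$ for $l\ge0$. For large $l$, the polynomials of Lemma~\ref{lem:hankel} satisfy
\[
P_{l+L}(t)P_l(t)=1+\sum_{j=1}^lb_{lj}t^j,\qquad b_{lj}\ge0,\qquad\sum_{j=1}^lb_{lj}r_1^{2j}\le e^{2\kappa^2r_1^2/l}-1\le\tfrac12 .
\]
That lemma with $\varepsilon=(r_0/r_1)^2$ turns \eqref{eq:moments} into $|m_l+\sum_jb_{lj}m_{l-j}|\le Cr_1^{-2l}$. Consequently
\[
r_1^{2l}|m_l|\le C+\tfrac12\max_{0\le i<l}r_1^{2i}|m_i|
\]
for large $l$, and induction gives $m_l=O(r_1^{-2l})$.

The numbers $m_l$ are the moments of a compactly supported complex measure on $\R$, namely the image of $mYr^{4-2d-L}\dd x$ under $x\mapsto r^{-2}$. Its Cauchy transform equals $\sum_lm_l\zeta^{-l-1}$ near infinity and therefore extends holomorphically to $|\zeta|>r_1^{-2}$. By Stieltjes inversion the measure vanishes on $(r_1^{-2},\infty)$. Thus $\int m\,Y(\omega)\phi(r)\dd x=0$ for all $\phi\in C_c(0,r_1)$. As $Y$ was arbitrary, $m=0$ a.e.\ in $B$.
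\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Let $K:=\R^d\setminus U$, and mark the total fields of the two scatterers by superscripts. Supports are essential supports.

(a) Put $Z:=K\cup\supp(\mu_1+\mu_2)$, with $\mu_j$ as in Example~\ref{ex:white}. By assumption $Z$ meets $U$. Let $V$ and $B$ be given by Lemma~\ref{lem:local}. By \eqref{eq:white}, equality of the forms $\mathcal K(f,h;f,h')$ means that
\[
\int\mu_1|u^1_f|^2\,u^1_h\ol{u^1_{h'}}\dd x=\int\mu_2|u^2_f|^2\,u^2_h\ol{u^2_{h'}}\dd x .
\]
Fix $f$. By \eqref{eq:scatt}, $|u_h^j-v_h|\le C\|v_h\|_V$ on $\supp\mu_j$. Hence $m:=\mu_1|u_f^1|^2-\mu_2|u_f^2|^2$ satisfies \eqref{eq:local} and vanishes a.e.\ in $B$. The ball $B$ does not depend on $f$, and it meets $\supp(\mu_1+\mu_2)$. Using a countable dense subset of $H$, we find a set $B'\subset B$ of positive measure such that
\begin{equation}\label{eq:pointwise}
\mu_1(z)+\mu_2(z)>0,\qquad\mu_1(z)|u^1_f(z)|^2=\mu_2(z)|u_f^2(z)|^2\qquad\text{for all }z\in B',\ f\in H .
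\end{equation}

Let $z\in B'$. The functional $f\mapsto u^j_f(z)$ is nonzero. Otherwise \eqref{eq:mixed} and Rellich's lemma would give $G_j(\cdot,z)=0$ in $U\setminus\{z\}$, whereas $G_j(\cdot,z)$ is singular at $z$. So \eqref{eq:pointwise} shows that both $\mu_j(z)$ are positive and that the two functionals have the same kernel. Thus $u_f^1(z)=c\,u^2_f(z)$ for all $f$, with some $c\in\mathbb C$.

By \eqref{eq:mixed} and Rellich's lemma again, $G_1(\cdot,z)=c\,G_2(\cdot,z)$ in $U\setminus\{z\}$. Both Green's functions have the singularity of the free fundamental solution at $z$, so $c=1$. For each $f$, the real-analytic function $u_f^1-u_f^2$ on $U$ therefore vanishes on $B'$, and hence on $U$. This gives $F_1=F_2$.

(b) By Rellich's lemma, $u^1_h=u^2_h=:u_h$ in $U$. Put $m:=(q_1-q_2)1_U$ and $Z:=K\cup\supp m$. Equality of the covariances gives
\[
\int m\,u_h\ol{u_{h'}}\dd x=\int_K\Big(q_2u^2_h\ol{u^2_{h'}}-q_1u^1_h\ol{u^1_{h'}}\Big)\dd x .
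\]
By \eqref{eq:scatt}, this implies \eqref{eq:local} for every compact neighborhood $V$ of $K$. If $m\ne0$, then $Z$ meets $U$, and Lemma~\ref{lem:local} provides an open ball which meets $\supp m$ and on which $m=0$ a.e. This is impossible.
\end{proof}

\subsection{Non-uniqueness for steady Gaussian sources}
We now show that (N) cannot be dropped, even if the whole law of the field is known.

\begin{prop}\label{prop:counter}
Let $0<\rho_1<\rho_2<b<b'$. Consider the sound-soft balls $D_j=\{|x|<\rho_j\}$ in a homogeneous background, and let $\Omega=\{b<|x|<b'\}$. There are bounded, coercive, real operators $Q_1,Q_2$ on $L^2(\Omega)$ such that the proper Gaussian sources with these covariance operators produce fields with the same law on $M$.
\end{prop}

\begin{proof}
Let $j_l,h_l$ be the Bessel and Hankel functions (spherical ones if $d=3$). For $Y\in\ran\Pi_l$ we have $u_Y^j(r\omega)=\phi^j_l(r)Y(\omega)$, where
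\[
\phi_l^j(r)=|\Sph|\,i^l\Big(j_l(\kappa r)-\frac{j_l(\kappa\rho_j)}{h_l(\kappa\rho_j)}h_l(\kappa r)\Big).
\]
Put $s_l:=\|\phi_l^1\|^2/\|\phi_l^2\|^2>0$, with norms in $L^2((b,b'),r^{d-1}\mathrm dr)$. As $l\to\infty$, the second term in $\phi^j_l$ is $O((\rho_j/b)^{2l})$ times the first, uniformly on $(b,b')$. Hence $s_l\to1$.

Let $Q_1:=I$ and $Q_2:=\sum_ls_l\Pi_l$, where $\Pi_l$ acts in the angular variable. These operators are bounded, coercive and real. By construction, $\langle Q_1u^1_f,u^1_h\rangle=\langle Q_2u^2_f,u^2_h\rangle$ for all spherical harmonics $f,h$, and so for all $f,h\in H$. The fields on $M$ are therefore centered proper Gaussian processes with the same covariance.
\end{proof}

In particular, part (a) of the main theorem of \cite{HL}, as stated in the arXiv version, needs a geometric hypothesis which prevents $\Omega$ from enclosing the obstacles. Such a hypothesis enters its proof through analytic continuation.

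\section{Inversion methods}\label{sec:inv}
\subsection{Reconstruction of the scattering matrix}
Let the scatterer be lossless. In view of \eqref{eq:decay}, we assume that a number $R$ is known such that $S$ belongs to
\[
\mathcal S_R:=\{T\in\mathcal S:\ \|(T-I)\Pi_{\ge l}\|\le(R/l)^l\text{ for all }l\ge1\}.
\]
For unitary $T$ we have $\|\Pi_{\ge l}(T-I)\|=\|(T-I)\Pi_{\ge l}\|$, so $\mathcal S_R$ is compact in the operator norm. Identify $\mathcal K$ with the array of its coefficients in \eqref{eq:LambdaK}. Given a noisy array $\widehat{\mathcal K}\in\ell^1$, define $\widehat\Lambda$ by \eqref{eq:LambdaK} with $\widehat{\mathcal K}$ in place of $\mathcal K$, and choose
\begin{equation}\label{eq:estimator}
\widehat S\in\operatorname*{argmax}_{T\in\mathcal S_R}\ \operatorname{Re}\widehat\Lambda(T).
\end{equation}

We replace (P) and (N) by a quantitative condition: for some $s\ge0$ and some nonzero $\chi\in C_c^\infty(\Omega)$,
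\begin{equation}\label{eq:coercive}
k(\varphi,\psi)\ge\|\chi\varphi\psi\|^2_{H^{-s}(\R^d)}\qquad\text{for all real }\varphi,\psi\in C(\ol\Omega).
\end{equation}
In Example~\ref{ex:white} this holds with $s=0$ if $\mu$ has a positive lower bound on some ball. In Example~\ref{ex:gauss} it holds if $Q=M_q$ and $q$ is the restriction of a stationary random field with spectral density at least $c(1+|\xi|^2)^{-s}$, $c>0$.

\begin{thm}\label{thm:rate}
Let the scatterer be lossless with Lipschitz continuous $A$, let $S\in\mathcal S_R$, and assume \eqref{eq:coercive}. There are $C>0$ and $\vartheta\in(0,1)$, independent of $\widehat{\mathcal K}$, such that
\[
\|\widehat S-S\|\le C\|\widehat{\mathcal K}-\mathcal K\|_{\ell^1}^{\vartheta}.
\]
Suppose in addition that $\EV|g(\varphi)|^8\le C\|\varphi\|^8_{\ol\Omega}$. Form $\widehat{\mathcal K}$ by replacing the expectations in \eqref{eq:cum} by averages over $N$ independent samples of $u^\infty$. Then $\EV\|\widehat S-S\|\le CN^{-\vartheta/2}$ for any measurable choice of $\widehat S$.
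\end{thm}

\begin{proof}
Let $\delta:=\|\widehat{\mathcal K}-\mathcal K\|_{\ell^1}$. As $\|\widehat S-S\|\le2$, we may assume that $\delta$ is small. Since $|t_{\alpha\beta}|\le1$, we have $|\widehat\Lambda-\Lambda|\le\delta$ on $\mathcal S$, and so $\Lambda(S)-\Lambda(\widehat S)\le2\delta$. We apply Proposition~\ref{prop:gap} with $T=\widehat S$ and note that
\begin{equation}\label{eq:tail}
\|W-I\|=\|\widehat S-S\|,\qquad\|(W-I)\Pi_{\ge l}\|\le2(R/l)^l .
\end{equation}

\emph{Step 1: an $L^2$ bound.} The continuous function $b:\De\to H$, $b(z):=\ol{u^{\rm t}(z,\cdot)}$, satisfies $u_f(z)=\langle f,b(z)\rangle$, and so $b(z)=\sum_ia_i(z)e_i$. Thus $\sum_ia_i^2=\|b\|^2$ is locally bounded, and Caccioppoli's inequality gives $\sum_{i,j}\|\chi a_ia_j\|_{H^1}^2\le C$. Define $\Delta(z)\ge0$ by
\[
\Delta(z)^2:=\sum_{i,j}|w_i-w_j|^2a_i(z)^2a_j(z)^2=\sum_ja_j(z)^2\,\|(W-w_j)b(z)\|^2 .
\]
By \eqref{eq:gap} and \eqref{eq:coercive}, $\sum_{i,j}|w_i-w_j|^2\|\chi a_ia_j\|^2_{H^{-s}}\le4\delta$. H\"older's inequality on the Fourier side then yields
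\[
\|\chi\Delta\|_{L^2}\le C\varepsilon,\qquad\varepsilon:=\delta^{1/(2+2s)}.
\]

\emph{Step 2: an approximate eigenvalue.} By (U), $b\ne0$ a.e. So we can fix a small ball $B$ such that $|\chi(z)|\ge c$ and $|\langle b(z),b(z')\rangle|\ge c$ for all $z,z'\in B$, with $c>0$. By the second formula for $\Delta$, for each $z\in B$ there is an eigenvalue $w(z)$ with $\|(W-w(z))b(z)\|\le C\Delta(z)$. Choose $z_1\in B$ with $\Delta(z_1)\le C\varepsilon$ and put $w:=w(z_1)$. Then
\[
(w(z)-w)\langle b(z),b(z_1)\rangle=\langle b(z),(W-w)^*b(z_1)\rangle-\langle(W-w(z))b(z),b(z_1)\rangle .
\]
As $W-w$ is normal, this gives $|w(z)-w|\le C(\Delta(z)+\varepsilon)$. Therefore
\begin{equation}\label{eq:approx}
\int_B\|(W-w)b(z)\|^2\dd z\le C\varepsilon^2 .
\end{equation}

\emph{Step 3: propagation of smallness.} Let $\|h\|=1$ and $f:=(W-w)^*h$. Then $\|f\|\le2$, and $\|u_f\|_{L^2(B)}\le C\varepsilon$ by \eqref{eq:approx}. Choose bounded connected open sets $\Omega_0\Subset\Omega_1\Subset\De$ such that $\Omega_0$ contains $B$ and a sphere $\{|x|=R_1\}$ enclosing $K$. By \cite[Thm.~5.1]{ARRV}, all solutions $v$ of the homogeneous equation in $\Omega_1$ satisfy
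\[
\|v\|_{L^2(\Omega_0)}\le C\|v\|_{L^2(B)}^{\vartheta_0}\|v\|_{L^2(\Omega_1)}^{1-\vartheta_0}
\]
with a fixed $\vartheta_0\in(0,1)$. By interior regularity, $u_f$ and $\partial_ru_f$ are $O(\varepsilon^{\vartheta_0})$ on the sphere.

Near this sphere, $\Pi_lu_f(r\,\cdot)=|\Sph|i^lj_l(\kappa r)\Pi_lf+h_l(\kappa r)\psi_l$ with some $\psi_l\in H$. We eliminate $\psi_l$ by taking the Wronskian with $h_l$. The Wronskian of $j_l$ and $h_l$ does not depend on $l$, and $|h_l(\kappa R_1)|+|h_l'(\kappa R_1)|\le(Cl)^l$ for $l\geq 1$. Hence $\|\Pi_{\le l}f\|\le(Cl)^l\varepsilon^{\vartheta_0}$. Since $h$ was arbitrary,
\[
\|(W-w)\Pi_{\le l}\|\le(Cl)^l\varepsilon^{\vartheta_0},\qquad l\ge1 .
\]

\emph{Step 4: conclusion.} Applying this and \eqref{eq:tail} to a spherical harmonic of degree $l$ gives $|w-1|\le(Cl)^l\varepsilon^{\vartheta_0}+2(R/l)^l$. Hence
\[
\|W-I\|\le2(Cl)^l\varepsilon^{\vartheta_0}+4(R/l)^l\qquad\text{for all }l\ge1.
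\]
If $\varepsilon=0$, let $l\to\infty$. Otherwise take the largest $l$ with $l^l\le\varepsilon^{-\vartheta_0/2}$. Then $e(l+1)l^l\ge\varepsilon^{-\vartheta_0/2}$ and $l=o(|\log\varepsilon|)$, so $\|W-I\|\le C\varepsilon^{\vartheta_0/3}$. This proves the first assertion.

For the second, let $\sigma_\alpha:=(\EV|X_\alpha|^8)^{1/8}$. These numbers are summable by \eqref{eq:decay}. By the formula for the variance of a sample mean and H\"older's inequality, the entry of $\widehat{\mathcal K}-\mathcal K$ with indices $\alpha,\beta,\alpha',\beta'$ has expected modulus at most $7N^{-1/2}\sigma_\alpha\sigma_\beta\sigma_{\alpha'}\sigma_{\beta'}$. Thus $\EV\delta\le CN^{-1/2}$, and Jensen's inequality completes the proof.
\end{proof}

\subsection{The factorization method}
Once $S$ is known, any inversion method for active data can be used. For instance, let $D$ be a sound-soft or sound-hard $C^2$ obstacle in a homogeneous background, and suppose that $\kappa^2$ is not a Dirichlet or Neumann eigenvalue of $D$, respectively. Kirsch's theorem \cite{Kirsch} states that $z\in D$ if and only if the function $\phi_z(\hat x):=e^{-i\kappa\hat x\cdot z}$ lies in the range of $(F^*F)^{1/4}$. For any source satisfying (P) and (N), Theorem~\ref{thm:main} therefore gives
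\[
z\in D\quad\Longleftrightarrow\quad\phi_z\in\ran|T_*-I|^{1/2},\qquad\text{where }\ T_*:=\operatorname*{argmax}_{T\in\mathcal S}\Lambda(T).
\]
The right-hand side involves only the passive data.

\section{Conclusions}
We have shown that fluctuating or non-Gaussian noise at a single frequency determines the same data as a complete active experiment. For lossless scatterers this holds wherever the sources are located, and the scattering matrix is given by a variational principle with a H\"older stability estimate. For absorbing scatterers it holds for non-Gaussian white noise that reaches the exterior.

Three questions are not settled here. The first concerns steady, spatially uncorrelated Gaussian sources which enclose or overlap the scatterer. Their fourth cumulants vanish, and Proposition~\ref{prop:counter} does not apply because one of its sources is correlated. The second concerns sources that are entirely buried in an absorbing medium. Finally, problem \eqref{eq:estimator} is not convex, and we have not studied algorithms for it.

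\appendix
\section{Multipoles and spherical harmonics}\label{app}
For $l\ge1$ let $\tau:=l+\frac d2-1$ and
\[
\eta_l(r):=\frac{i\pi(\kappa/2)^\tau}{\Gamma(\tau)}\,r^{1-d/2}H^{(1)}_\tau(\kappa r),
\]
where $\Gamma$ now denotes the gamma function. Then $\eta_l(r)Y(\omega)$ is a radiating solution in $\R^d\setminus\{0\}$ for each $Y\in\ran\Pi_l$.

\begin{lem}\label{lem:hankel}
There are polynomials $P_l$ of degree at most $l/3$ with nonnegative coefficients such that $P_l(0)=1$, $P_l(t)\le e^{\kappa^2t/l}$ for $t\ge0$, and
\[
r^{l+d-2}\eta_l(r)=P_l(r^2)+O(\varepsilon^l)\qquad\text{as }l\to\infty
\]
for every $\varepsilon>0$, uniformly for $r$ in compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
The series expansions of the Bessel functions \cite[\S\S10.2, 10.8]{DLMF} give
\[
r^{l+d-2}\eta_l(r)=\sum_j\frac{(\kappa r/2)^{2j}}{j!\,(\tau-1)\cdots(\tau-j)}+O\big(C^l\,\Gamma(\tau)^{-2}\big),
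\]
where $0\le j<l$ if $d=2$ and $0\le j<\infty$ if $d=3$. Let $P_l(r^2)$ be the sum of the terms with $j\le l/3$. For $i\le l/3$ we have $\tau-i\ge2l/3$, which proves the claims about $P_l$. All other factors $\tau-i$ that occur have modulus at least $\frac12$. So the omitted terms add up to at most $(2l/3)^{-\lfloor l/3\rfloor}e^{\kappa^2r^2/2}$ in modulus.
\end{proof}

\begin{lem}\label{lem:product}
Let $Y\in\ran\Pi_L$. For every $l\ge1$ there is a finite decomposition $Y=\sum_jY_j'\ol{Y_j}$ with $Y'_j\in\ran\Pi_{l+L}$, $Y_j\in\ran\Pi_l$ and $\sum_j\|Y'_j\|_\infty\|Y_j\|_\infty\le Cl^2$, where $C$ depends only on $Y$.
\end{lem}

\begin{proof}
Let $(Y_j)$ be an orthonormal basis of $\ran\Pi_l$. The map $Y\mapsto\sum_j\Pi_{l+L}(YY_j)\ol{Y_j}$ does not depend on this basis, and it commutes with the action of $O(d)$. By Schur's lemma it acts on $\ran\Pi_L$ as a scalar $c_l$. Taking the inner product with $Y$ gives $c_l\|Y\|^2=\sum_j\|\Pi_{l+L}(YY_j)\|^2$.

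To estimate $c_l$, let $\zeta:=\omega_1+i\omega_2$, and take $Y=\zeta^L$ and $Y_1=\zeta^l/\|\zeta^l\|$. Chebyshev's integral inequality yields
\[
c_l\ge\frac{\|\zeta^{l+L}\|^2}{\|\zeta^l\|^2\|\zeta^L\|^2}\ge\frac1{|\Sph|}.
\]
For general $Y$ put $Y_j':=c_l^{-1}\Pi_{l+L}(YY_j)$. There are $O(l)$ terms, and a spherical harmonic of degree $l$ or $l+L$ with bounded $L^2$ norm has supremum norm $O(l^{1/2})$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHN} A.~D. Agaltsov, T. Hohage, and R.~G. Novikov, \emph{The imaginary part of the scattering Green function: monochromatic relations to the real part and uniqueness results for inverse problems}, arXiv:1804.03375, 2018.
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems, 25 (2009), 123004.
\bibitem{BP} R. Bartels and O. Pinaud, \emph{Blind source separation for imaging}, arXiv:2602.10277, 2026.
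\bibitem{BIY} E. Bl{\aa}sten, O.~Yu. Imanuvilov, and M. Yamamoto, \emph{Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials}, Inverse Probl. Imaging, 9 (2015), pp.~709--723.
\bibitem{Bukhgeim} A.~L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl., 16 (2008), pp.~19--33.
\bibitem{BLU} L. Busch, T. Liimatainen, and G. Uhlmann, \emph{Density of products of solutions and the linearized Calder\'on problem in an analytic background}, arXiv:2610.19288, 2026.
\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.
\bibitem{Comon} P. Comon, \emph{Independent component analysis, a new concept?}, Signal Process., 36 (1994), pp.~287--314.
\bibitem{FG} D.~G. de Figueiredo and J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations, 17 (1992), pp.~339--346.
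\bibitem{DKSU} D. Dos Santos Ferreira, C.~E. Kenig, J. Sj\"ostrand, and G. Uhlmann, \emph{On the linearized local Calder\'on problem}, Math. Res. Lett., 16 (2009), pp.~955--970.
\bibitem{GHM} J. Garnier, H. Haddar, and H. Montanelli, \emph{The linear sampling method for random sources}, SIAM J. Imaging Sci., 16 (2023), pp.~1572--1593.
\bibitem{GP} J. Garnier and G. Papanicolaou, \emph{Passive Imaging with Ambient Noise}, Cambridge University Press, 2016.
\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen, and T. Saksala, \emph{Correlation based passive imaging with a white noise source}, J. Math. Pures Appl., 116 (2018), pp.~132--160.
\bibitem{HL} T. Hohage and M. Liu, \emph{Passive inverse obstacle scattering problems for the Helmholtz equation}, arXiv:2410.06105, 2024.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{Isakov} V. Isakov, \emph{On uniqueness in the inverse transmission scattering problem}, Comm. Partial Differential Equations, 15 (1990), pp.~1565--1587.
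\bibitem{Kirsch} A. Kirsch, \emph{Characterization of the shape of a scattering obstacle using the spectral data of the far field operator}, Inverse Problems, 14 (1998), pp.~1489--1512.
\bibitem{KK} A. Kirsch and R. Kress, \emph{Uniqueness in inverse obstacle scattering}, Inverse Problems, 9 (1993), pp.~285--299.
\bibitem{MNPT} M. Moscoso, A. Novikov, G. Papanicolaou, and C. Tsogka, \emph{Wave-informed dictionary learning for high-resolution imaging in complex media}, arXiv:2310.12990, 2023.
\bibitem{MH} B. M\"uller and T. Hohage, \emph{Uniqueness in passive imaging from two-surface covariance measurements}, arXiv:2612.04202, 2026.
\bibitem{Nachman} A.~I. Nachman, \emph{Reconstructions from boundary measurements}, Ann. of Math., 128 (1988), pp.~531--576.
\bibitem{Novikov} R.~G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl., 22 (1988), pp.~263--272.
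\bibitem{NovikovH} R.~G. Novikov, \emph{A holographic global uniqueness in passive imaging}, arXiv:2405.10333, 2024.
\bibitem{DLMF} F.~W.~J. Olver et al., eds., \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{PC} D.-T. Pham and J.-F. Cardoso, \emph{Blind separation of instantaneous mixtures of nonstationary sources}, IEEE Trans. Signal Process., 49 (2001), pp.~1837--1848.
\bibitem{RR} B.~S. Rajput and J. Rosi\'nski, \emph{Spectral representations of infinitely divisible processes}, Probab. Theory Related Fields, 82 (1989), pp.~451--487.
\bibitem{Stehly} L. Stehly, M. Campillo, B. Froment, and R.~L. Weaver, \emph{Reconstructing Green's function by correlation of the coda of the correlation $(C^3)$ of ambient seismic noise}, J. Geophys. Res., 113 (2008), B11306.
\bibitem{ZZ} J. Zhang and H. Zhang, \emph{A statistical imaging framework for inverse obstacle scattering and its resolution analysis}, arXiv:2610.28553, 2026.
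\end{thebibliography}

\end{document}
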